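\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}
\title{Degeneracy limit of a Fermi sea cooled by a superfluid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how deeply an interacting Bose-Einstein condensate (BEC) can cool spin-polarized fermions that are lost at a rate $\gamma$. In golden-rule kinetic theory, with no thermal ansatz, a sustained degeneracy obeys $T/T_F\geq0.62\,(\gamma/\Omega)^{1/3}$ for small $\gamma$, where the rate $\Omega$ is independent of the BEC density. For equal masses a dilute BEC attains this cube-root law. For $^{87}$Sr in $^{84}$Sr with $T_F=450$\,nK and a lifetime of 100\,s, the calculated limit lies between 0.011 and 0.09.
\end{abstract}

\maketitle

Quantum simulation with fermionic atoms depends on how close to its ground state a Fermi sea can be prepared. A spin-polarized gas does not thermalize on its own, and it is often cooled by bosons. Tey \textit{et al.}\ brought $^{87}$Sr to $T/T_F=0.30(5)$ in contact with a BEC of $^{84}$Sr \cite{Tey}. They attributed the remaining limit to Pauli blocking, superfluidity, heating, and loss. Spin mixtures of $^{87}$Sr have since reached 0.15 together with a BEC \cite{Stellmer} and less than 0.1 alone \cite{Review,Sonderhouse}. Polarized $^6$Li has been cooled to 0.05 with sodium \cite{Hadzibabic}, and a value of 0.024 was recently inferred for a noninteracting $^6$Li spin mixture in erbium \cite{Karpov}.

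Loss heats a Fermi sea by creating holes \cite{Timmermans}. The closest earlier study of the resulting limit is that of Carr, Bourdel, and Castin \cite{Carr}. For an ideal BEC they found numerically $T/T_F\propto(\gamma/\gamma_{\rm coll})^{0.44}$, with a collision rate $\gamma_{\rm coll}$ proportional to the boson density $n_B$. Trapped gases have been treated by assuming thermal distributions \cite{Idziaszek,Cote}, and Ref.~\cite{Idziaszek} anticipates that boson interactions reduce the efficiency. Superfluid suppression of cooling was calculated for nondegenerate impurities in Ref.~\cite{TC}. Here we treat Pauli blocking, superfluidity, and loss together for nonthermal distributions. We show that the optimum over all densities $n_B(t)$ is governed by
\begin{equation}
r=\frac{\gamma}{\Omega},\qquad
\Omega=\frac{3\pi^2}{4}(1+\alpha)^2\,\frac{\hbar n_F}{m_F}\frac{a_{BF}^2}{a_{BB}},
\label{eq:r}
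\end{equation}
where $\alpha=m_B/m_F$, $n_F$ is the fermion density, and $a_{BF}$ and $a_{BB}>0$ are the scattering lengths. We derive a lower bound of order $r^{1/3}$ on $T/T_F$ for every mass ratio and an explicit upper bound for isotope mixtures. For equal masses the bounds match up to a constant factor. The work is theoretical and reports no new measurement.

We consider a uniform, isotropic mixture in the thermodynamic limit. Energies are given in units of the instantaneous Fermi energy $E_F$ unless stated otherwise. The couplings are $g_{BB}=4\pi\hbar^2a_{BB}/m_B$ and $g_{BF}=2\pi\hbar^2a_{BF}(m_B^{-1}+m_F^{-1})$. The BEC has chemical potential $\mu=g_{BB}n_B/E_F$. Its excitations have energy $\omega=\sqrt{\epsilon(\epsilon+2\mu)}$ and structure factor $z=\epsilon/\omega$, where $\epsilon=q^2/\alpha k_F^2$. We label a fermion state by its energy $e$, by $p=\sqrt e$, or by $u=2p^3/3$. The occupation $f$ then satisfies $\int f\,du=2/3$.

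The golden rule gives the weight $(2\pi/\hbar)g_{BF}^2n_Bz$ to the emission of an excitation. The sum over final fermion states per unit volume is $(m_FE_F/4\pi^2\hbar^2k_Fp)\int de'\int q\,dq$. We integrate the energy-conserving delta function over $q$, using $d\epsilon/d\omega=\omega/(\epsilon+\mu)$. The rate from $e$ into an empty interval $de'$ below it is $(\Omega/p)\chi K(e-e')de'$, with
\begin{equation}
K(\omega)=\mu-\frac{\mu^2}{\sqrt{\mu^2+\omega^2}}
=\omega\,\frac{z(1-z^2)}{1+z^2}.
\label{eq:K}
\end{equation}
The prefactor $\Omega=g_{BF}^2m_Bk_FE_F/4\pi\hbar^3g_{BB}$ is that of Eq.~(\ref{eq:r}). The factor $\chi$ is one if momentum conservation allows the process,
\begin{equation}
(p-p')^2\leq\alpha\epsilon\leq(p+p')^2,
\label{eq:chi}
\end{equation}
and zero otherwise. The function $K$ increases with $\omega$, while $K/\omega^2$ decreases. The last fraction in Eq.~(\ref{eq:K}) is largest at $z^2=\sqrt5-2$, so that
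\begin{equation}
K(\omega)\leq\kappa\omega,\qquad\kappa=0.30028\ldots,
\label{eq:env}
\end{equation}
at every density. A denser BEC offers more collision partners, but it is also harder to excite.

For an isotropic occupation $\mathcal N$ of the Bogoliubov modes, the net flux from $e$ to $e'<e$ is proportional to
\[
I(e,e')=\chi K(e-e')\,[f(1-f')+\mathcal N(f-f')],
\]
where $f'=f(e')$. Loss empties each state at the rate $\gamma$. It also increases the label $u$ of that state at the same relative rate, because $u$ counts states per remaining atom. Hence
\begin{multline}
\partial_tf+\gamma\,\partial_u(uf)\\
=\frac{\Omega}{p}\left[\int_e^\infty I(e',e)\,de'-\int_0^eI(e,e')\,de'\right].
\label{eq:kin}
\end{multline}
This is the continuum model of Ref.~\cite{Carr} with the Bogoliubov rates of Ref.~\cite{TC}. It is unchanged by a slow isotropic compression of the box, which we use to keep $n_F$ and $\Omega$ constant. Unless stated otherwise we set $\mathcal N=0$, which describes a coolant whose excitations are removed.

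To measure degeneracy we use the energy above the ground state $f_0$, as in Ref.~\cite{Carr}. Let $x=|e-1|$, and let $\nu=|f-f_0|$ be the occupation of particle and hole excitations. We define $\Theta$ by
\begin{equation}
W=\int x\,\nu\,du=\frac{\pi^2}{6}\Theta^2 .
\end{equation}
For a thermal gas, $\Theta=T/T_F$ up to relative corrections of order $\Theta^2$. We also need the number of holes below a level, $H=\int_0^u(1-f)du'$, and of fermions above it, $P=\int_u^\infty f\,du'$. They satisfy $H-P=u-2/3$ and
\begin{equation}
\partial_tH=\partial_tP=\gamma uf-\Omega j,\quad
W=\int\min(H,P)\,de,
\label{eq:HP}
\end{equation}
where $j(e)=\int_e^\infty de_2\int_0^e de_1\,I(e_2,e_1)$.

Our first result is a floor that holds for every $\mu(t)$ and every initial state. If the gas stays at $\Theta\leq\Theta_0\leq1/\pi$ during a time $\Delta t$, then
\begin{equation}
\Theta_0^3\geq c^3r\left[1-\frac{2\pi}{3}\Theta_0\left(2+\frac{1}{\gamma\Delta t}\right)\right].
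\label{eq:floor}
\end{equation}
Here $c=0.62$ for $\mathcal N=0$ and any mass ratio, and $c=0.45$ for arbitrary $\mathcal N\geq0$ and $\alpha\leq1$. If $\Delta t$ is a fixed fraction of the lifetime, the bracket tends to one at low temperature.

To prove this we follow the quadratic entropy $S=\int s\,du$, where $s=f(1-f)=\nu(1-\nu)$. Put $y=\pi\Theta_0$, so that $W\leq y^2/6$. Maximizing over $\nu$ gives $s\leq x\nu/y+(1-x/y)_+^2/4$, where the subscript denotes the positive part. Since $\sqrt{1+x}+\sqrt{1-x}\leq2$, integration yields
\begin{equation}
S\leq W/y+y/6\leq y/3 .
\label{eq:S}
\end{equation}
After an integration by parts, the loss term of Eq.~(\ref{eq:kin}) contributes $\gamma(2/3-S)$ to $\dot S$. A transfer from $e$ to $e'$ contributes $2(f-f')$ per atom. The terms containing $\mathcal N$ therefore cannot lower $S$. For the others, $(f-f')f(1-f')=[f(1-f')]^2-ss'\geq-ss'$. Thus
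\begin{equation}
\dot S\geq\gamma\left(\tfrac23-S\right)-\Omega\iint\chi K(|e-e'|)\,ss'\,de\,de',
\label{eq:Sdot}
\end{equation}
with both orderings of $e$ and $e'$ included.

For $\alpha\leq1$, Eq.~(\ref{eq:chi}) implies $z\geq z_0=|p-p'|/(p+p')$. Equation~(\ref{eq:K}) then gives $\chi K\leq\omega(1-z_0^2)/2=2pp'z_0$. Because $z_0=\tanh(|\ln p-\ln p'|/2)$ and $\tanh$ is subadditive, $z_0\leq x+x'$. The double integral is therefore at most $4SW\leq2y^3/9$. By Eq.~(\ref{eq:S}), $S$ can grow by no more than $y/3$ during $\Delta t$. It follows that $y^3\geq3r[1-(y/2)(1+1/\gamma\Delta t)]$, which implies Eq.~(\ref{eq:floor}) with $c=3^{1/3}/\pi>0.45$.

For $\mathcal N=0$ and any $\alpha$ we use instead
\[
F=\int_{e>1/4}s\,du-H(e=1/4).
\]
Transfers below $e=1/4$ leave $F$ unchanged, and transfers across this level add $2f\geq0$. The level lies at $u=1/12$. Loss thus adds at least $\gamma(7/12-S)$ to the derivative of the first term and at most $\gamma/12$ to $\dot H$. Pairs above the level are treated as in Eq.~(\ref{eq:Sdot}), now with $K\leq\kappa(x+x')$. In that range $1/p\leq\min(2,1+4x/3)$, and we obtain
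\[
\dot F\geq\gamma\left(\tfrac12-S\right)-4\kappa\Omega W\left(S+\tfrac43W\right).
\]
Since $-4W/3\leq F\leq S$, the growth of $F$ is at most $(y/3)(1+2y/3)$. We integrate over $\Delta t$ and divide by $(1+2y/3)\Delta t$ to find
\[
\frac{2\kappa}{9}\Omega y^3\geq\frac{\gamma}{2}\left(1-\frac{4y}{3}\right)-\frac{y}{3\Delta t}.
\]
This is Eq.~(\ref{eq:floor}) with $c=(9/4\kappa)^{1/3}/\pi>0.62$.

We next show how closely the floor can be approached. Take $\alpha\leq1$ and put $\delta=(1-\alpha)/(1+\alpha)$, which is 0.0175 for $^{84}$Sr and $^{87}$Sr. The initial distribution is arbitrary, except that it vanishes above some energy. This cutoff grows no faster than $\exp(2\gamma t/3)$, and we consider times for which it stays below a constant $b^2>1$. The upper condition in Eq.~(\ref{eq:chi}) holds automatically. The lower one is equivalent to
\[
(p'-\delta p)(p-\delta p')\geq(1-\delta^2)\mu/2 .
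\]
All downward transitions with $1/2\leq p\leq b$ and $p'\geq p_*$ are therefore allowed, where
\begin{equation}
p_*=\max_{p\in\{1/2,\,b\}}\left[\delta p+\frac{(1+\delta)\mu}{2p}\right].
\end{equation}
By convexity only the two end points enter. We assume $p_*<1/2$ and write $u_*=2p_*^3/3$, $\rho=2b^3r/3$, and $\beta=2\rho/\mu$. Our second result is that, at constant $\mu$,
\begin{multline}
\frac{\pi^2\Theta^2}{6b^2}\leq\frac23p_*^3+\frac{11\pi}{8}\mu\sqrt\beta\\
+\frac{11}{4}\beta\,\mathrm{arsinh}\frac{0.37\,b}{\sqrt\beta}
\label{eq:upper}
\end{multline}
at all such times with
\begin{equation}
\gamma t\geq\frac{9}{2b^2}\left(\beta+\mu\sqrt\beta\right)^{1/2}.
\label{eq:time}
\end{equation}
The three terms account for holes that may be impossible to fill, for the width of the Fermi edge, and for excitations far from it.

The proof rests on a closed inequality for each level $1/4\leq e\leq b^2$. Let $X=(H-u_*)/b$ and $Y=P/b$, and suppose that both are positive. Since $de\geq du/b$, the holes between $p_*^2$ and $e$ have measure at least $X$ in energy, and the fermions above $e$ have measure at least $Y$. As $K$ is increasing and $0\leq f\leq1$, the flux is smallest when both are packed against the level. This is the bathtub principle \cite{Lieb}. It gives $j\geq XY\langle K(\omega)\rangle$, where $\omega$ is the sum of independent uniform variables on $[0,X]$ and $[0,Y]$.

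Put $\sigma=X+Y$, so that $\langle\omega\rangle=\sigma/2$ and $\langle\omega^2\rangle\leq\sigma^2/3$. Equation~(\ref{eq:K}) implies $K\geq\mu\omega^2/(2\mu^2+3\omega^2/2)$. The Cauchy-Schwarz inequality gives $\langle K\rangle\geq\mu\langle\omega\rangle^2/\langle2\mu^2+3\omega^2/2\rangle$, and hence
\begin{equation}
j\geq XY\,A(\sigma),\qquad A(\sigma)=\frac{\mu\sigma^2}{2\sigma^2+8\mu^2}.
\end{equation}
The difference $\xi=|X-Y|=|u-2/3-u_*|/b$ is constant in time. Whenever $\sigma>\xi$, Eq.~(\ref{eq:HP}) yields
\begin{equation}
\dot\sigma\leq\frac{2\Omega}{b}\left[\rho-\frac{\sigma^2-\xi^2}{4}A(\sigma)\right].
\label{eq:ode}
\end{equation}

The bracket vanishes at a single point $\sigma_0=2B+\xi$ with $B>0$, given by
\begin{equation}
B(B+\xi)A_0=\rho,\qquad A_0=A(\sigma_0).
\label{eq:B}
\end{equation}
For $\sigma\geq\sigma_0$ we have $\dot\sigma\leq-\Omega A_0(\sigma^2-\sigma_0^2)/2b$. Integration gives $\sigma\leq\sigma_0\coth(\Omega A_0\sigma_0t/2b)$ for any initial value, or
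\[
\min(X,Y)\leq B+\frac{\sigma_0}{\exp(\Omega A_0\sigma_0t/b)-1}.
\]
As $\xi$ grows, $\sigma_0$ and $A_0$ increase and $B$ decreases from $B_0=B(0)$. Therefore $\zeta=B_0\sigma_0A_0/\rho\geq2$ and $\sigma_0/B\leq\sigma_0^2A_0/\rho\leq\zeta^2$. For $\gamma t\geq9B_0/2b^2$ the exponent is at least $3\zeta$. Since $\zeta^2/[\exp(3\zeta)-1]<0.01$ for $\zeta\geq2$, we conclude that $\min(X,Y)\leq1.01B$.

It remains to sum over levels. We have $\min(H,P)\leq u_*+b\min(X,Y)$. For $e<1/4$ we use $H(e)\leq H(1/4)$ and assign the value of $\xi$ at $e=1/4$. With this convention $2/3-u\geq7(1-e)/12$ for all $e<1$. The energies with $\xi$ below any value $\xi_1$ thus have measure at most $(1+12/7)b\xi_1$. Because $B$ is decreasing, Eq.~(\ref{eq:HP}) gives
\begin{equation}
W\leq b^2\left[u_*+\frac{11}{4}\int_0^{7b/19}B\,d\xi\right].
\label{eq:area}
\end{equation}
The steps from Eq.~(\ref{eq:ode}) to Eq.~(\ref{eq:area}) use only that $A$ is positive, continuous, and increasing.

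For constant $\mu$, Eq.~(\ref{eq:B}) reads $B(B+\xi)=\beta[1+4\mu^2/(2B+\xi)^2]$. At $\xi=0$ it gives $B_0^2\leq\beta+\mu\sqrt\beta$, which leads to Eq.~(\ref{eq:time}). It also gives $B\leq B_1+B_2$, where
\[
B_1(B_1+\xi)=\beta,\quad B_2(B_2+\xi)(2B_2+\xi)^2=4\beta\mu^2 .
\]
The first function obeys $B_1\leq\beta/\sqrt{\xi^2+\beta}$. The integral of the second over $\xi>0$ is half the area of the region $XY(X+Y)^2\leq4\beta\mu^2$ in the positive quadrant. With $X=\sigma v$ and $Y=\sigma(1-v)$, that area is $\mu\sqrt\beta\int_0^1dv/\sqrt{v(1-v)}=\pi\mu\sqrt\beta$. Inserting both into Eq.~(\ref{eq:area}) proves Eq.~(\ref{eq:upper}).

For equal masses the two bounds have the same exponent. Let $\ell=r^{1/3}$ and $L=\ln(1/\ell)$. The constant choice $\mu=\ell L^{2/3}$ gives $\Theta=O(\ell L^{1/6})$. A rapid modulation of the density removes the logarithm. We cycle through $\mu_i=4^i\ell$ for $0\leq i\leq\lceil\log_2L\rceil$ and spend at least a fraction $2^{-i-1}$ of each cycle at $\mu_i$. We evaluate $u_*$ at the largest $\mu_i$, so that $u_*=O(\ell^3L^6)$. The right side of Eq.~(\ref{eq:ode}) is smooth and Lipschitz in $\sigma$ on the relevant bounded range. As the cycle time shrinks, the comparison solution therefore converges uniformly to the one with the time average $\bar A$. For $\sigma\geq\ell$, the largest $\mu_i\leq\sigma$ has $A\geq\mu_i/10$, so
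\[
\bar A(\sigma)\geq\frac{\ell}{40}\min\left(\sqrt{\sigma/\ell},\,L\right).
\]
Equation~(\ref{eq:B}) now gives $B_0=O(\ell)$, and $B\leq(40\rho/\ell\xi)(\sqrt{\ell/\xi}+1/L)$ for $\xi\geq\ell$. The integral in Eq.~(\ref{eq:area}) is $O(\ell^2)$. Together with Eq.~(\ref{eq:floor}), this shows that the lowest $\Theta$ that can be held for a fixed fraction of the lifetime satisfies, as $r\to0$,
\begin{equation}
0.62\,r^{1/3}\leq\Theta_{\min}\leq C\,r^{1/3}.
\label{eq:law}
\end{equation}
Here and below, $C$ denotes constants that depend only on $b$. The floor is reached with $\mu\ll1$. Superfluidity thus stops the gain from a higher density while the Fermi velocity is still far above the speed of sound.

Equation~(\ref{eq:floor}) leaves room for brief dips in temperature. We now show that they cannot improve the exponent if the initial state is a fixed excited state and $\delta\geq0$ and $\mu(t)$ stay below a small multiple of $r^{1/9}$. This covers both protocols above. Let $\phi(x)$ be piecewise linear, with $\phi(0)=0$, $\phi=2$ on the plateau $\ell\leq x\leq\Lambda\ell$, and $\phi=1$ for $x\geq(\Lambda+1)\ell$. Then $G=\int\phi\nu\,du\leq2W/\ell$. Suppose that $G\leq\eta^2\ell$, with $\eta<1$. Splitting the integral at $x=\eta\ell$ gives $\int\nu\,du\leq C\eta\ell$. With $\psi=\phi\,\mathrm{sgn}(e-1)$, loss contributes
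\[
\gamma\int uf\,\partial_u\psi\,du\geq\gamma\left(\tfrac23-\ell-C\eta\right)
\]
to $\dot G$, as is seen by separating $f_0$ from $f$.

Each collision moves an excitation toward the Fermi surface or annihilates a particle and a hole. We assign an annihilation to the hole if it has $e<1/4$, and otherwise to the partner with the larger $x$. For small $r$ there are three cases.

(i) An excitation with $x>2(\Lambda+1)\ell$ and $p\geq p_*$ jumps onto the plateau at a rate of at least $(\Omega/p)K(x/2)(\Lambda-C)\ell$. Each such jump raises $G$ by one. The excitation lowers $G$, by at most three, only if it annihilates or jumps to $x<\ell/2$. These events have a rate of at most $(\Omega/p)K(2b^2x)C\ell$. Since $K(2b^2x)\leq16b^4K(x/2)$, the net contribution is nonnegative for a large $\Lambda$ that depends only on $b$.

(ii) Collisions assigned to excitations with $x\leq2(\Lambda+1)\ell$ involve only this narrow band. By Eq.~(\ref{eq:env}), each excitation takes part in them at a rate of at most $C\Omega\ell^2$. They contribute at least $-C\Omega\ell^2G\geq-C\gamma\eta^2$.

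(iii) Holes with $p<p_*$ lower $G$ by at most three, and only on crossing $p_*$. Their number $H_*\leq u_*$ obeys Eq.~(\ref{eq:HP}).

Adding the contributions, we find
\[
\frac{d}{dt}(G-3H_*)\geq\gamma\left(\tfrac23-\ell-3u_*-C\eta\right)>0
\]
for a small fixed $\eta$. The restriction on $\delta$ and $\mu$ ensures $u_*\leq\eta^2\ell/6$. Consequently $G-3H_*$ increases whenever it is at most $\eta^2\ell/2$. It starts above this value for small $r$, so $W\geq\eta^2r^{2/3}/4$ at every instant considered.

The nonthermal distribution is essential for Eq.~(\ref{eq:law}). Loss raises $W$ at the rate $4\gamma/15$ to leading order. For a Fermi-Dirac distribution, Eq.~(\ref{eq:env}) limits the cooling rate to $\kappa\Omega\int_0^\infty\omega^3d\omega/[\exp(\omega/\Theta)-1]=\kappa\Omega\pi^4\Theta^4/15$. A spin mixture that thermalizes rapidly is therefore held at $\Theta\gtrsim0.6\,r^{1/4}$. For sufficiently small $r$ and equal masses, the polarized gas becomes colder.

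Tuning the scattering lengths cannot remove the floor. We can write $\hbar\Omega=\pi\alpha\lambda E_F/2$, with $\lambda=g_{BF}^2m_Fk_F/2\pi^2\hbar^2g_{BB}$. A uniform mixture is mechanically stable in mean-field theory only for $\lambda<1$ \cite{Viverit}. Within the model, Eq.~(\ref{eq:floor}) then gives $\Theta\gtrsim0.53\,(\hbar\gamma/\alpha E_F)^{1/3}$, which contains neither the boson density nor a scattering length.

For strontium, $a_{BB}=123\,a_0$ and $a_{BF}=-56\,a_0$ \cite{Tey} give $\Omega/n_F=2.8\times10^{-11}\,$cm$^3$/s. At $T_F=450$\,nK, a value reached in Ref.~\cite{Tey}, a uniform gas has $n_F=3.5\times10^{13}\,$cm$^{-3}$, $\lambda=0.011$, and $\Omega\approx10^3\,$s$^{-1}$. An assumed lifetime of 100\,s corresponds to $r=10^{-5}$. We take an initial cutoff of $1.2E_F$. Lowering the walls once produces such a state if the remaining levels have a mean occupation of at least 0.77. Then $b^2=1.4$ applies until $\gamma t=0.23$.

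We choose $\mu=0.07$, or $n_B\approx7\times10^{13}\,$cm$^{-3}$, for which $\beta=3.2\times10^{-4}$ and $p_*=0.080$. Equations~(\ref{eq:upper}) and (\ref{eq:time}) give $\Theta<0.09$ for $0.13\leq\gamma t\leq0.23$. By Eq.~(\ref{eq:floor}), no density protocol can hold $\Theta\leq0.011$ for as long. For $r=10^{-7}$ and $\mu=0.02$ we obtain $\Theta<0.021$ for $0.03\leq\gamma t\leq0.23$, and the floor is 0.0028. This calculated value is below the measured ones quoted above, but it is demanding. It requires, for example, $n_F=10^{15}\,$cm$^{-3}$ and a lifetime of about 350\,s, including three-body loss.

These conclusions are limited to Eq.~(\ref{eq:kin}), which requires $\lambda\ll1$ and a dilute, nearly pure BEC. It omits trap inhomogeneity, discrete levels, technical heating, and evaporation of the fermions themselves. The upper bounds assume that the emitted excitations are removed, whereas the floor with $c=0.45$ also allows for their reabsorption. We have not shown that the floor is attained for very unequal masses, nor excluded brief dips for dense condensates. In the examples, the two bounds differ by a factor of about eight.

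In conclusion, Pauli blocking, superfluidity, and loss together impose a limit on sympathetic cooling that no condensate density can lower. For equal masses the limit scales as $(\gamma/\Omega)^{1/3}$, and it is reached with a dilute BEC. For strontium, this favors a dense Fermi gas in a condensate whose chemical potential is comparable to the final $k_BT$. The exact prefactor and the extension to harmonic traps remain open.

\end{document}
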